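\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\cop}{\operatorname{cop}}
\newcommand{\Sp}{\operatorname{Sp}}

\title{A running time lower bound for low-degree matching of random graphs with small correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two correlated Gaussian Wigner matrices, or two dense correlated Erd\H{o}s--R\'enyi graphs, can be matched in time $n^{C(\rho)}$ for every fixed correlation $\rho>0$. Ding and Li conjectured that the exponent must diverge as $\rho\to0$. We prove this for all polynomials of degree $O(\log n)$, assuming only a worst-case hypothesis, the non-uniform Gap Exponential Time Hypothesis. Any such polynomial that detects the correlation, or estimates the matching, takes time $n^{\Omega(\rho^{-2})}$ to evaluate. For the detection advantage, the exponent is optimal up to a factor $\log(1/\rho)$.
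\end{abstract}

\section{Introduction}

We consider two symmetric $n\times n$ random matrices $A,B$ with zero diagonal. Let $\mathbf F$ be the law of two variables with mean $0$, variance $1$ and correlation $\rho$. They are either jointly Gaussian (the \emph{Gaussian model}) or standardized Bernoulli$(q)$ variables for a fixed $q\in(0,1)$ (the \emph{graph model}). Under $\PP$, a permutation $\pi$ of $[n]$ is drawn uniformly, and the pairs $(A_{uv},B_{\pi(u)\pi(v)})_{u<v}$ are then independent with law $\mathbf F$. Under $\QQ$, the matrices have the same marginals and are independent.

We ask how long it takes to evaluate a polynomial $f(A,B)$ that is informative about this model. For $\mu\in\{\PP,\QQ\}$, let $\sigma_\mu(f)$ be the standard deviation of $f$. Consider Boolean circuits that read binary digits of the entries and output a number in binary. The \emph{$\mu$-cost} of $f$ is the least number of gates, inputs included, in such a circuit whose output is within $e^{-(\log n)^3}\sigma_\mu(f)$ of $f(A,B)$ with $\mu$-probability at least $1-e^{-(\log n)^3}$. Thus only polylogarithmically many digits are required, and only on typical inputs.

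For constants $\varepsilon>0$ and $\Delta\ge1$, let $\mathrm{GapSAT}_N$ be the following problem. The input is a 3-CNF formula in $N$ variables, each occurring in at most $\Delta$ clauses. One must accept if it is satisfiable, and reject if every assignment violates at least $\varepsilon N$ clauses. We use the Gap Exponential Time Hypothesis \cite{Din16,MR17} in its non-uniform, almost-everywhere form.

\medskip
\noindent\textbf{Gap-ETH.} \emph{There are constants $\varepsilon,\Delta,\Lambda$ such that, for all large $N$, no circuit with at most $2^{N/\Lambda}$ gates solves $\mathrm{GapSAT}_N$.}
\medskip

By ETH we mean the same assertion for exact 3-SAT with $O(N)$ clauses.

\begin{Theorem}\label{thm-main}
Assume Gap-ETH. There is $c>0$ with the following property in either model. Fix $K,s\ge1$, let $n$ be large, and let
\[
0<\rho\le c\,K^{-7}s^{-1/2}.
\]
Then every polynomial $f$ of degree at most $K\log n$ satisfies:
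\begin{enumerate}
\item[(a)] if its $\QQ$-cost is at most $n^s$, then $|\E_\PP f-\E_\QQ f|\le\sigma_\QQ(f)$;
\item[(b)] if its $\PP$-cost is at most $n^s$, then $\big|\E_\PP[f\mid\pi(u)=a]-\E_\PP f\big|\le\sigma_\PP(f)$ for all $u,a\in[n]$.
\end{enumerate}
If only ETH is assumed, the same conclusions hold for $\rho\le(\log\log n)^{-C}$, where $C$ is a constant.
\end{Theorem}

Part (a) says that $f$ does not strongly separate $\PP$ from $\QQ$. Part (b) says that the squared correlation between $f$ and $\mathbf 1_{\pi(u)=a}$ is at most $1/(n-1)$. Hence an estimator of the permutation matrix whose entries are such polynomials has total mean squared error at least $n-2$. The estimator that ignores the data has error $n-1$.

For fixed $K$, the theorem forces the exponent $s$ to be $\Omega(\rho^{-2})$. In part (a) this is nearly sharp.

\begin{Proposition}\label{prop-upper}
For each fixed $\rho\in(0,1/2]$ there are polynomials $f_n$ of degree $O_\rho(\log\log n)$ and $\QQ$-cost $n^{O(\rho^{-2}\log(1/\rho))}$ such that $(\E_\PP f_n-\E_\QQ f_n)/\sigma_\QQ(f_n)\to\infty$.
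\end{Proposition}

\subsection{Backgrounds and related works}

Without a bound on time, $\pi$ can be recovered in the Gaussian model once $\rho^2$ exceeds about $4\log n/n$ \cite{WXY}. The first polynomial time algorithms for noisy instances needed $\rho$ close to $1$ \cite{DMWX,FMWX,MRT}, and subgraph counts gave quasi-polynomial time at constant correlation \cite{BCL}. Tree counts succeed when $\rho^2$ exceeds Otter's constant $0.338\ldots$ \cite{MWXYa,MWXYb}, and near-quadratic algorithms above this threshold have recently been given \cite{CWY}.

Ding and Li \cite{DL22,DL23} reached every constant $\rho>0$ for Gaussian matrices and for graphs of polynomial average degree. Their exponent tends to infinity as $\rho\to0$. In \cite[Sections 1.2--1.3]{DL22} they conjectured that this is unavoidable, and proposed low-degree polynomials as a source of evidence.

The low-degree method \cite{Hop} bounds the advantage of \emph{all} polynomials of a given degree; see \cite{HKK} for some of its rigorous consequences. Ding, Du and Li \cite{DDL} obtained such a bound at degree $O(1/\rho)$, and Li \cite{Li} developed conditional consequences for recovery. At degree $\log n$, the bound of \cite{DDL} requires $\rho=O(1/\log n)$. No bound on the degree alone can reach constant $\rho$. Indeed, the optimal squared advantage is a sum of $\rho^{2|E(H)|}$ over unlabeled graphs $H$ \cite{MWXYa,DDL}, and this series diverges for every $\rho>0$.

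Our proof uses several earlier ideas. Embedding a formula in a graph of large treewidth by a multicommodity flow is due to Marx \cite{Marx}. Curticapean, Dell and Marx \cite{CDM} showed that an exact, permutation-invariant combination of homomorphism counts is as hard as its hardest term. Worst-case to average-case reductions for exact clique counts appear in \cite{BBB}, and Gap-ETH was applied to parameterized problems in \cite{CCK}. The deconvolution in Section~\ref{sec-cond} follows the cumulant method of Schramm and Wein \cite{SW}; see \cite{EGV} for cumulant bounds in other permutation models.

\subsection{Our contributions}

\begin{itemize}
\item Theorem~\ref{thm-main} proves the conjecture of \cite{DL22} for polynomials of logarithmic degree in the Gaussian and dense graph models. It covers recovery as well as detection. It applies in a regime where successful low-degree polynomials exist, and shows that all of them are slow.
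\item The hypothesis concerns worst-case satisfiability. We assume neither the low-degree conjecture nor the hardness of any planted problem.
\item The polynomial need not be symmetric, and the circuit that evaluates it is arbitrary. Random choices, as in color coding, are covered by applying the theorem to each outcome of the coins.
\item The main step, Proposition~\ref{prop-spread}, is structural. A cheap low-degree polynomial cannot spread its weight over the copies of any graph of large treewidth.
\end{itemize}

\subsection{Discussions and perspectives}

\underline{General algorithms.} We do not prove the conjecture for all algorithms. The theorem says nothing about degree $\omega(\log n)$, or about procedures that are not polynomials, such as the thresholded iteration of \cite{DL22} itself.

\underline{The logarithmic gap.} Our lower and upper bounds on the exponent are $w/\log w$ and $w$, where $w\asymp\rho^{-2}\log(1/\rho)$ is a critical treewidth. This is the gap left by \cite{Marx} for worst-case subgraph problems. We have not optimized the power of $K$.

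\underline{Sparse graphs.} We use that $q$ is fixed in the anti-concentration bound \eqref{eq-anti}. Densities $q=n^{-\alpha}$ would need a substitute for it.

\subsection{Notations}

The letters $c,C$ denote positive constants that may change from line to line. They depend only on $q,\varepsilon,\Delta$, and $n$ is always large in terms of these and of $K,s$. We put $D=\lfloor K\log n\rfloor$ and $(n)_v=n(n-1)\cdots(n-v+1)$. In the graph model, polynomials are written in multilinear form. A multi-index $\gamma$ assigns an exponent to each entry of $A$ and $B$ above the diagonal, and $|\gamma|$, $\gamma!$, $\partial^\gamma$ have their usual meanings.

A \emph{word} of length $m$ is a sequence $u\in[n]^{2m}$ with $u_{2i-1}\ne u_{2i}$, viewed as a list of $m$ oriented edges. We set $u_0=1$. The \emph{pattern} of $u$ is the partition of $\{0,\dots,2m\}$ into classes of positions with equal letters. Let $v(P)$ be the number of blocks of $P$ that do not contain $0$. Exactly $\nu(P)=(n-1)_{v(P)}$ words have pattern $P$.

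The group that permutes and reverses the $m$ edges has order $g_m=2^mm!$ and acts on patterns. An orbit is a \emph{shape}, and $\aut(P)$ is the order of the stabilizer of $P$. With $P\wedge P'$ denoting the common refinement, put
\[
j(P,P')=2v(P\wedge P')-v(P)-v(P').
\]
Let $H$ be a simple graph with $v$ vertices, none isolated. Listing and orienting its edges gives a pattern $P_H$ whose blocks are $\{0\}$ and the vertices of $H$. Then $\aut(P_H)=|\mathrm{Aut}(H)|$, and $H$ has $\cop(H)=(n)_v/\aut(P_H)$ copies on $[n]$.

\section{A reduction from gap satisfiability}\label{sec-red}

Suppose that $f$ depends on many copies of a graph $H$. We choose one set of entries for each edge of $H$, so that a copy of $H$ through these sets encodes a satisfying assignment of a given formula. Resampling the sets and evaluating $f$ then reveals whether such a copy exists. The difficulty is that $f$ may also depend on graphs obtained by splitting vertices of $H$. Since $f$ has no symmetry, we cannot cancel their contributions. However, each split reduces the second moment by a factor of about $n$, and the gap in the formula forces many splits.

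From here until Section~\ref{sec-upper} we assume $\rho\le1/4$, and we let $\Lambda=\Lambda(n)\ge1$ satisfy
\begin{equation}\label{eq-hard}
\mathrm{GapSAT}_N\text{ has no circuit with at most }2^{N/\Lambda}\text{ gates, for }\log n\le N\le(\log n)^3 .
\end{equation}
We fix $\mu\in\{\PP,\QQ\}$ and a polynomial $f$ of degree at most $D$ and $\mu$-cost at most $n^s$. The constant case is trivial, so we measure $f$ and the output of its circuit in units for which $\sigma_\mu(f)=1$.

\subsection{Preprocessing}

We first condition so as to make the entries independent. Under $\QQ$, let $X$ be trivial. Under $\PP$, let $X$ consist of $\pi$ and of independent variables $X_e$, each with the law of one entry. In the Gaussian model, $A_e$ and $B_{\pi(e)}$ are $\sqrt\rho X_e$ plus independent $N(0,1-\rho)$ noises. In the graph model, each of them independently equals $X_e$ with probability $\sqrt\rho$ and is a fresh sample otherwise. Given $X$, the entries are independent and have variances at least $1/2$.

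Given $X$, expand $f=\sum_\gamma\hat f_X(\gamma)b_\gamma$ in products of the orthonormal polynomials of the entries. These are Hermite polynomials in the Gaussian model and have degree at most one in the graph model. In both cases $\E[\partial^\gamma f\mid X]$ is $\sqrt{\gamma!}\,\hat f_X(\gamma)$ divided by a product of $|\gamma|$ conditional standard deviations. Hence
\begin{equation}\label{eq-coef}
\big|\E[\partial^\gamma f\mid X]\big|\le2^{|\gamma|/2}\sqrt{\gamma!}\,|\hat f_X(\gamma)|,
\qquad
\E\sum_{\gamma\ne0}\hat f_X(\gamma)^2\le1 .
\end{equation}
In the graph model, each value of an entry has conditional probability at least $\min(q,1-q)/2$. So in both models, hypercontractivity \cite[Chapters 9--11]{OD} gives $\E Y^4\le C^D(\E Y^2)^2$ for any polynomial $Y$ of degree at most $D$ in independent variables with these conditional laws. By the Paley--Zygmund inequality,
\begin{equation}\label{eq-anti}
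\Pr\big(|Y|\ge\tfrac12(\E Y^2)^{1/2}\big)\ge C^{-D}.
\end{equation}

For a nonempty set $E$ of entries of $A$, define its joint influence by
\[
I_X(E)=\sum_{\gamma:\ \operatorname{supp}\gamma\supseteq E}\hat f_X(\gamma)^2 .
\]
A support has at most $2^D$ subsets, so
\begin{equation}\label{eq-total}
\E\sum_{E\neq\emptyset}I_X(E)\le2^D .
\end{equation}
For a simple graph $H$ without isolated vertices, define
\[
\Sp(H)=\cop(H)^{-1/2}\sum_{E\cong H}\E\sqrt{I_X(E)} .
\]
This quantity is small if the influence on $H$ is small, or if it is carried by a small fraction of the copies.

\begin{Proposition}\label{prop-spread}
There are constants $c_1,C_1>0$ such that the following holds. Suppose that $H$ has at most $D$ edges and treewidth $w\ge3$, and that
\[
h:=w/\log w\ \ge\ h_0:=C_1\Lambda^2(s+K^2).
\]
Then $\Sp(H)\le n^{-c_1h/\Lambda}$.
\end{Proposition}

The rest of this section proves the proposition. Let $H$ have $m$ edges, which we list and orient.

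\subsection{Embedding the formula}

We use the following consequence of the flow-cut theorem for vertex capacities \cite{FHL}. It is derived in \cite[Section 3]{Marx}, where it is phrased as a uniform concurrent flow.

\begin{Lemma}\label{lem-flow}
There is an absolute constant $C_0$ such that every graph of treewidth $w\ge3$ has a vertex set $W$ and, for each $(z,z')\in W^2$, a distribution on paths from $z$ to $z'$, with the following property. If $z,z'$ are independent and uniform in $W$, then each vertex lies on the random path with probability at most $C_0(\log w)/w$.
\end{Lemma}

Set
\[
\ell=\Big\lfloor\frac{\log_2n}{4(\Delta/\varepsilon+2)}\Big\rfloor,\qquad
N=\Big\lfloor\frac{\ell h}{18\Delta^2C_0}\Big\rfloor,\qquad
j_0=\frac{\varepsilon N}{\Delta\ell}.
\]
Since $C_1\le h\le2D$, for large $C_1$ we have $\log n\le N\le(\log n)^3$. Moreover, for a constant $c_0\in(0,1)$,
\begin{equation}\label{eq-c0}
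j_0\ge c_0h,\qquad 2^N\ge n^{c_0h}.
\end{equation}
Put $c_1=c_0/20$ and $\tau=n^{-c_1h/\Lambda}$. We suppose that $\Sp(H)>\tau$ and construct a circuit that violates \eqref{eq-hard}.

Let $\Phi$ be an instance of $\mathrm{GapSAT}_N$. Give each variable $x$ and each clause $Q$ independent uniform locations $z_x,z_Q\in W$. For each occurrence of $x$ in $Q$, sample a path from $z_x$ to $z_Q$. Let $T_x$ be the union of the paths of $x$. It is connected, and it contains $z_Q$ whenever $x$ occurs in $Q$. Call the embedding \emph{good} if each vertex of $H$ lies in at most $\ell$ of the sets $T_x$.

The embedding is good with probability at least $1/2$. To see this, split the variables into $3\Delta$ classes so that no two variables in a class share a clause. Within a class the sets $T_x$ are independent. The expected number of them containing a given vertex is at most $N\Delta C_0/h\le\ell/(18\Delta)$. By Chernoff's bound, this number exceeds $\ell/(3\Delta)$ with probability at most $2^{-\ell/(3\Delta)}$. A union bound over the $O(\log n)$ vertices and classes proves the claim.

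Suppose that the embedding is good. A \emph{state} of a vertex $z$ is an assignment to the variables $\{x:z\in T_x\}$ that satisfies every clause located at $z$. We encode states as $\ell$-bit strings. Two states are \emph{compatible} if they agree on their common variables.

\subsection{Resampling}

Draw a uniform injection $\iota:V(H)\times\{0,1\}^\ell\to[n]$. If the $i$-th edge of $H$ is $zz'$, put
\[
M_i=\big\{\{\iota(z,\xi),\iota(z',\xi')\}:\ \xi,\xi'\text{ are compatible states of }z,z'\big\}.
\]
These are disjoint sets of entries of $A$.

A \emph{choice} $\chi$ selects one compatible pair of states for each edge of $H$, and thus one state for each half-edge. It determines a set $E_\chi$ with one entry in each $M_i$. Let $H_\chi$ be obtained from $H$ by splitting each vertex according to the states of its half-edges. Then $P_{H_\chi}$ refines $P_H$, and we write $j(\chi)$ for the number of extra blocks. For a fixed $\chi$, the set $E_\chi$ is a uniform copy of $H_\chi$.

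Independently of everything so far, draw $X$. Given $X$, draw two independent samples $Z,Z'$ of the pair of matrices. For $S\subseteq[m]$, let $Z^S$ agree with $Z'$ on $\bigcup_{i\in S}M_i$ and with $Z$ elsewhere. Each $Z^S$ has law $\mu$. Define
\[
Y=\sum_{S\subseteq[m]}(-1)^{|S|}f(Z^S).
\]
Write $\gamma_i$ for the restriction of $\gamma$ to $M_i$, and $\gamma_0$ for the rest of $\gamma$. The basis element $b_\gamma$ contributes
\[
\hat f_X(\gamma)\,b_{\gamma_0}(Z)\prod_{i=1}^m\big(b_{\gamma_i}(Z)-b_{\gamma_i}(Z')\big)
\]
to $Y$. This vanishes unless the support of $\gamma$ meets every $M_i$. Otherwise its conditional second moment is $2^m\hat f_X(\gamma)^2$, and distinct contributions are orthogonal. Therefore, for every choice $\chi_0$,
\begin{equation}\label{eq-sandwich}
I_X(E_{\chi_0})\ \le\ 2^{-m}\,\E[Y^2\mid X,\iota,\text{embedding}]\ \le\ \sum_\chi I_X(E_\chi).
\end{equation}
The second inequality also holds when no choice exists.

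\subsection{On splitting vertices}

For $m\ge1$, put $\Theta_j=(j+1)^{3m}(2m+1)^{2j}$.

\begin{Lemma}\label{lem-neighbors}
For a pattern $P$ of length $m$, at most $\Theta_j$ patterns $P'$ satisfy $j(P,P')=j$. Each of them has $\aut(P')\le\Theta_j\aut(P)$.
\end{Lemma}

\begin{proof}
Suppose that $P\wedge P'$ has $i$ more blocks than $P$. Exactly $i$ of its blocks miss the smallest position of the block of $P$ containing them. Listing these blocks determines $P\wedge P'$, so there are at most $(i+1)^{2m}$ possibilities. We then obtain $P'$ by $j-i$ merges, each specified by two positions. Summing over $i\le j$ gives the first claim.

For the second, the stabilizer of $P'$ permutes the at most $\Theta_j$ patterns $P''$ with $j(P'',P')=j$. Its subgroup fixing $P$ has order at most $\aut(P)$.
\end{proof}

\begin{Lemma}\label{lem-sound}
Suppose that the embedding is good and that every assignment violates at least $\varepsilon N$ clauses. Then every choice has $j(\chi)\ge j_0$. For each $j$, at most $\Theta_jn^{j/4}$ choices have $j(\chi)=j$.
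\end{Lemma}

\begin{proof}
Let $j(\chi)=j$, and let $F$ be the set of split vertices. There are at most $j$ of them, and they are split into at most $2j$ blocks. Call $x$ \emph{affected} if $T_x$ meets $F$. At most $\ell j$ variables are affected.

If $x$ is unaffected, compatibility along the connected set $T_x$ gives it a single value. These values satisfy every clause with no affected variable, because the state at the location of that clause does. So some assignment violates at most $\Delta\ell j$ clauses. This gives $j\ge j_0$, or equivalently $N\le\Delta\ell j/\varepsilon$.

Now fix the pattern $P_{H_\chi}$, in at most $\Theta_j$ ways. Specify the values of the unaffected variables and the states of the blocks at $F$, in at most $2^{N+2\ell j}\le n^{j/4}$ ways. This determines $\chi$. Indeed, let $x$ be affected and $z\in T_x\setminus F$. A shortest path in $T_x$ from $z$ to $F$ carries a constant value of $x$ up to its last half-edge, whose state has been specified.
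\end{proof}

\subsection{Formal description of the reduction}

Put $y=\tau\cop(H)^{-1/2}$. One \emph{trial} on input $\Phi$ runs as follows.
\begin{enumerate}
\item Sample the embedding, and reject if it is not good.
\item Sample $\iota,X,Z,Z'$ and form the sets $M_1,\dots,M_m$.
\item Run the circuit for $f$ on every $Z^S$, and let $\tilde Y$ be the alternating sum of the outputs.
\item Accept if $|\tilde Y|\ge y/6$.
\end{enumerate}
Both $\tau$ and $y$ are at least $e^{-O(K\log^2n)}$. Since each $Z^S$ has law $\mu$, we have $|\tilde Y-Y|\le y/24$ except with probability $2^De^{-(\log n)^3}$. This is negligible compared with the bounds below.

\emph{Satisfiable formulas.} Fix a good embedding. A satisfying assignment gives a choice $\chi_0$ with $H_{\chi_0}=H$. The variable $U=\sqrt{\cop(H)I_X(E_{\chi_0})}$ has mean $\Sp(H)>\tau$, and $\E U^2\le2^D$ by \eqref{eq-total}. Hence $\Pr(U\ge\tau/2)\ge\tau^22^{-D-2}$. On this event, \eqref{eq-sandwich} and \eqref{eq-anti} give $|Y|\ge y/4$ with conditional probability at least $C^{-D}$. Thus, for a constant $C_2$, the trial accepts with probability at least
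\[
\theta:=C_2^{-D}\tau^2 .
\]

\emph{Formulas far from satisfiable.} Again fix a good embedding. If $j(\chi)=j$, then \eqref{eq-total} and Lemma~\ref{lem-neighbors} give
\[
\E I_X(E_\chi)\le\frac{2^D}{\cop(H_\chi)}\le\frac{2^D\Theta_j(2/n)^j}{\cop(H)} .
\]
For $j\ge j_0\ge c_0C_1K^2$ and large $C_1$, we have $\Theta_j^2\le n^{j/8}$. By \eqref{eq-sandwich}, Lemma~\ref{lem-sound} and Markov's inequality,
\[
\Pr(|Y|\ge y/8)\le64\cdot4^D\tau^{-2}\sum_{j\ge j_0}\Theta_j^2\big(2n^{-3/4}\big)^j\le64\cdot4^D\tau^{-2}n^{-c_0h/2}.
\]
Now $\tau^{-4}\le n^{c_0h/5}$, and $(4C_2)^D\le n^{c_0h/5}$ for large $C_1$. So the trial accepts with probability at most $\theta/4$.

\subsection{Running time analysis}

All randomness can be drawn before $\Phi$ is seen. We sample a location for each variable and each clause slot, a path for each variable--slot pair, and $\iota,X,Z,Z'$. Once these are fixed, a trial is a circuit with at most $2^Dn^{s+C}$ gates. It computes the sets $M_i$ from $\Phi$, selects hard-wired digits of $Z$ or $Z'$, and runs the circuit for $f$ at most $2^D$ times.

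Take $R=\lceil N^2/\theta\rceil$ independent trials, and accept if at least $\theta R/2$ of them accept. By Chernoff's bound, the error probability on each instance is at most $e^{-cN^2}$. There are $2^{O(N\log N)}$ instances, so some outcome of the randomness is correct on all of them. For large $C_1$, the resulting circuit has size at most
\[
n^{C(s+K)}\tau^{-2}\le n^{c_0h/\Lambda}\le2^{N/\Lambda},
\]
by \eqref{eq-c0}. This contradicts \eqref{eq-hard} and proves Proposition~\ref{prop-spread}.\qed

\section{Analysis of low-degree polynomials}

\subsection{Outline of proof}

We write both differences in Theorem~\ref{thm-main} as weighted sums of expected derivatives of $f$, and group the terms by shape. There are few shapes of small treewidth, so the Cauchy--Schwarz inequality controls their contribution. Proposition~\ref{prop-spread} controls all the others.

For words $u,a$ of length $m$, let
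\[
\partial_{u,a}=\prod_{i=1}^m\frac{\partial}{\partial A_{u_{2i-1}u_{2i}}}\,\frac{\partial}{\partial B_{a_{2i-1}a_{2i}}}.
\]
A \emph{kernel} is a function $k(u,a)$ of two words of equal length. It defines an operator on polynomials,
\[
\mathcal D_k=\sum_{m\ge0}\frac{\rho^m}{g_m}\sum_{u,a\text{ of length }m}k(u,a)\,\partial_{u,a}.
\]
If $u,a$ have patterns $P,P'$, put
\begin{equation}\label{eq-omega}
\omega(u,a)=n^{-\frac34v(P\wedge P')-\frac18(v(P)+v(P'))}=n^{-\frac12(v(P)+v(P'))-\frac38j(P,P')}.
\end{equation}
Call $k$ \emph{admissible} if $k(\emptyset,\emptyset)=1$ and $|k|\le(C_3K)^m\omega$ on words of length $1\le m\le D/2$. Here $C_3$ is a large absolute constant. The theorem will follow from the next two propositions.

\begin{Proposition}\label{prop-kernels}
There are admissible kernels $\varphi$ and $\kappa$ such that every polynomial $f$ satisfies
\[
\E_\PP f=\E_\QQ\mathcal D_\varphi f,\qquad \E_\PP[f\mid\pi(1)=1]=\E_\PP\mathcal D_\kappa f .
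\]
\end{Proposition}

\begin{Proposition}\label{prop-sum}
Let $\mu,f,\Lambda$ be as in Section~\ref{sec-red}, and let $\rho\le c\Lambda^{-1}K^{-7}s^{-1/2}$ for a small constant $c$. Then $|\E_\mu\mathcal D_kf-\E_\mu f|\le1$ for every admissible $k$.
\end{Proposition}

\subsection{A few counting inequalities}

For $1\le m\le D$ and $1\le b\le5$ we have
\begin{equation}\label{eq-series}
\sum_{j\ge0}(j+2)^{bm}n^{-j/8}\le(CK)^{bm}.
\end{equation}
Indeed, $n^{-j/16}\le e^{-jm/(16K)}$ and $(j+2)^be^{-j/(16K)}\le(CK)^b$, while $\sum_jn^{-j/16}\le2$.

In the next lemma, multigraphs are unlabeled and have no loops or isolated vertices.

\begin{Lemma}\label{lem-count}
For $w\ge3$, at most $(Cw/\log w)^m$ multigraphs with $m$ edges have treewidth less than $w$.
\end{Lemma}

\begin{proof}
We first show that the number of all multigraphs with $m$ edges is at most
\begin{equation}\label{eq-all}
\big(Cm/\log^2(m+1)\big)^m .
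\end{equation}
We may assume $m\ge2$ and fix the number $v\le2m$ of vertices. A maximal spanning forest has at least $v/2$ edges. If the vertices are numbered in depth-first order, there are at most $4^v$ such forests. The remaining edges form a multiset of at most $r=\lfloor m-v/2\rfloor$ pairs. The number of these multisets is at most
\[
\binom{v^2+r}{r}\le e^{2m}(1+v^2/m)^r .
\]
If $v\le m^{3/4}$, this is at most $(C\sqrt m)^m$. Otherwise $v^2/m\ge\sqrt m$. Writing $v=xm/\log m$, we then get the bound
\[
C^m(v^2/m)^m\,m^{-v/4}=C^m\big(m/\log^2m\big)^m\big(x^2e^{-x/4}\big)^m .
\]
Since $x^2e^{-x/4}$ is bounded, \eqref{eq-all} follows.

Now let $H$ have treewidth less than $w$, and hence branchwidth at most $w$ \cite{RS}. This means that there is a rooted binary tree, whose leaves are the edges of $H$, such that for each tree edge at most $w$ vertices of $H$ meet edges on both sides of it. We say that these vertices \emph{cross} the tree edge.

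Put $L=\lceil w\log w\rceil$. Repeatedly cut off a minimal subtree with at least $L$ nodes. This divides the tree into connected parts of at most $2L$ nodes, joined by at most $2m/L$ tree edges, which we call links.

The $i$-th part carries a multigraph $H_i$ with $m_i\le2L$ edges. Add to $H_i$, as isolated vertices, any other vertices that cross one of its links. A part has at most $6L$ links, so $H_i$ then has at most $w^C$ vertices. We recover $H$ from the disjoint union of the $H_i$ by identifying at most $w$ pairs of vertices across each link.

There are at most $C^m$ choices for the tree of parts and the numbers $m_i$. By \eqref{eq-all}, there are at most $(CL/\log^2L)^m\le(Cw/\log w)^m$ choices for the $H_i$. The identifications contribute a factor of at most $w^{Cwm/L}\le C^m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-kernels}}\label{sec-cond}

Conditionally on $\pi$,
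\[
\E_\PP[f\mid\pi]=\E_\QQ\Big[\exp\Big(\rho\sum_e\frac{\partial}{\partial A_e}\frac{\partial}{\partial B_{\pi(e)}}\Big)f\Big].
\]
In the Gaussian model this follows by comparing moment generating functions. In the graph model it is immediate on multilinear monomials. Define
\[
\varphi(u,a)=\Pr(\pi(u_i)=a_i\text{ for }1\le i\le2m),
\]
and let $\varphi_1$ be the same probability conditioned on $\pi(1)=1$. Expanding the exponential gives $\E_\PP f=\E_\QQ\mathcal D_\varphi f$ and $\E_\PP[f\mid\pi(1)=1]=\E_\QQ\mathcal D_{\varphi_1}f$.

Let $u_S$ be the subword formed by the edges indexed by $S$. The convolution
\[
(k*k')(u,a)=\sum_{S\subseteq[m]}k(u_S,a_S)\,k'(u_{S^c},a_{S^c})
\]
is commutative and associative, and $\mathcal D_k\mathcal D_{k'}=\mathcal D_{k*k'}$. Its unit $\delta$ is the indicator of the empty pair. Since $\varphi(\emptyset,\emptyset)=1$, the kernel $\varphi$ is invertible. Set $\kappa=\varphi^{-1}*\varphi_1$. Then
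\[
\E_\PP\mathcal D_\kappa f=\E_\QQ\mathcal D_\varphi\mathcal D_\kappa f=\E_\PP[f\mid\pi(1)=1].
\]

It remains to bound the kernels for $m\le D/2$. The three quantities $v(P\wedge P')$, $v(P)$ and $v(P')$ count distinct pairs $(u_i,a_i)\ne(1,1)$ and distinct letters other than $1$. They are subadditive, so
\begin{equation}\label{eq-submult}
\omega(u_S,a_S)\,\omega(u_{S^c},a_{S^c})\le\omega(u,a).
\end{equation}
Let $r,v_0,v_0'$ be the numbers of distinct pairs $(u_i,a_i)$, letters $u_i$ and letters $a_i$ with $i\ge1$, now including $(1,1)$ and $1$. Then
\begin{equation}\label{eq-r}
n^{-r}\le n^{-(2r-v_0-v_0')/8}\,\omega(u,a).
\end{equation}
Call $(u,a)$ \emph{consistent} if $r=v_0=v_0'$. In that case $\varphi=1/(n)_r$, and otherwise $\varphi=0$. Thus $\varphi\le2n^{-r}\le2\omega$, and $\varphi$ is admissible. Likewise $\varphi_1\le2\omega$, since $\varphi_1$ is either $0$ or $1/(n-1)_v$ with $v=v(P\wedge P')=v(P)=v(P')$.

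Next we construct an approximate inverse of $\varphi$. Form a multigraph on the $r$ distinct pairs, whose $i$-th edge joins the pairs at positions $2i-1$ and $2i$. If it has $t$ components, put $\psi(u,a)=(-1)^tn^{-r}$. Let $\zeta=\varphi*\psi-\delta$, which vanishes on the empty pair. We claim that
\begin{equation}\label{eq-zeta}
|\zeta|\le4^mn^{-1/8}\omega .
\end{equation}
Each of the $2^m$ terms of $\varphi*\psi$ is at most $2n^{-r}$ in absolute value. For an inconsistent pair, the claim therefore follows from \eqref{eq-r}.

Consider a nonempty consistent pair. If $S$ is not a union of components, then $S$ and $S^c$ share a vertex, and the term is at most $2n^{-r-1}$ in absolute value. If $S$ is a union of components, the term is $\pm n^{-r}(1+O(m^2/n))$, with the sign given by the parity of the number of components in $S^c$. These signs sum to zero. Hence $|\zeta|\le C2^mm^2n^{-r-1}$, which proves \eqref{eq-zeta}.

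Finally, $\kappa=\varphi_1*\psi*\sum_{l\ge0}(-\zeta)^{*l}$, and the sum is finite on each pair of words. The $l$-th convolution has at most $(l+2)^m$ terms. By \eqref{eq-submult}, \eqref{eq-zeta} and \eqref{eq-series},
\[
|\kappa|\le2\cdot4^m\omega\sum_{l\ge0}(l+2)^mn^{-l/8}\le(CK)^m\omega\qquad(m\ge1).
\]
So $\kappa$ is admissible.\qed

\subsection{Proof of Proposition~\ref{prop-sum}}

For patterns $P,P'$ of length $m\geq1$, let $O$ be the set of multi-indices of the operators $\partial_{u,a}$, where $u,a$ have patterns $P,P'$. It depends only on the two shapes, and different pairs of shapes give disjoint sets. All $\gamma\in O$ have $|\gamma|=2m$ and the same value of $\gamma!$. Each arises from $g_m^2/\gamma!$ pairs of words. The two shapes contain $g_m^2\nu(P)\nu(P')/(\aut(P)\aut(P'))$ pairs of words in total. Therefore
\begin{equation}\label{eq-orbit}
\frac{\gamma!}{|O|}=\frac{\aut(P)\aut(P')}{\nu(P)\nu(P')} .
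\end{equation}
Define
\[
t(P,P')=|O|^{-1/2}\sum_{\gamma\in O}\frac{|\E_\mu\partial^\gamma f|}{\sqrt{\gamma!}},\qquad t(P)=\max_{P'}t(P,P').
\]
By \eqref{eq-coef},
\begin{equation}\label{eq-t}
t(P,P')\le2^m|O|^{-1/2}\,\E\sum_{\gamma\in O}|\hat f_X(\gamma)|,
\qquad\text{and hence}\qquad
\sum_{[P]}t(P)^2\le4^m .
\end{equation}
Here $\sum_{[P]}$ runs over one representative of each shape of length $m$.

\emph{Step 1: summing over the second pattern.} By \eqref{eq-orbit} and \eqref{eq-omega},
\[
\sum_{u,a\text{ with patterns }P,P'}\omega(u,a)\,|\E_\mu\partial_{u,a}f|
\le\sqrt{\aut(P)\aut(P')}\;n^{-3j(P,P')/8}\,t(P,P').
\]
The shape of $P$ contains $g_m/\aut(P)$ patterns. By Lemma~\ref{lem-neighbors} and \eqref{eq-series},
\[
\sum_{P'}\sqrt{\frac{\aut(P')}{\aut(P)}}\;n^{-3j(P,P')/8}\le\sum_{j\ge0}\Theta_j^{3/2}n^{-3j/8}\le(CK)^{5m}.
\]
Since $k$ is admissible, it follows that
\begin{equation}\label{eq-main-sum}
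|\E_\mu\mathcal D_kf-\E_\mu f|\le\sum_{1\le m\le D/2}(CK^6\rho)^m\sum_{[P]}t(P).
\end{equation}

A shape is a multigraph in which at most one vertex, the block of $0$, is marked. Delete the marked vertex, merge parallel edges, and remove isolated vertices. Call the resulting simple graph $H(P)$, and call its treewidth the \emph{width} of $P$ (zero if $H(P)$ is empty). Restoring a vertex raises the treewidth by at most one, and there are at most $2m+1$ ways to mark. By Lemma~\ref{lem-count}, for $w\ge3$,
\begin{equation}\label{eq-shapes}
\#\{\text{shapes of length $m$ and width at most }w\}\le(Cw/\log w)^m .
\end{equation}
Let $w_0\ge3$ be the least integer with $w_0/\log w_0\ge h_0$, so that $w_0/\log w_0\le2h_0$.

\emph{Step 2: shapes of width less than $w_0$.} By \eqref{eq-t}, \eqref{eq-shapes} and the Cauchy--Schwarz inequality, these contribute at most
\[
\sum_{m\ge1}\big(CK^6\rho\sqrt{h_0}\big)^m\le\frac12
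\]
to \eqref{eq-main-sum}. The last inequality holds for small $c$, because $h_0\le2C_1\Lambda^2K^2s$.

\emph{Step 3: shapes of width $w\ge w_0$.} Write $H=H(P)$ and $h=w/\log w\ge h_0$. For $\gamma\in O$, the entries of $A$ in the support of $\gamma$ that avoid vertex $1$ form a copy of $H$ on $\{2,\dots,n\}$. There are at least $\cop(H)/2$ such copies, and by symmetry each arises from the same number of multi-indices. Applying the Cauchy--Schwarz inequality for each copy gives
\[
\sum_{\gamma\in O}|\hat f_X(\gamma)|\le\sqrt{\frac{2|O|}{\cop(H)}}\sum_{E\cong H}\sqrt{I_X(E)} .
\]
By \eqref{eq-t} and Proposition~\ref{prop-spread},
\[
t(P)\le2^{m+1}\Sp(H)\le2^{m+1}n^{-c_1h/\Lambda}.
\]
Since $CK^6\rho\le1$, it follows from \eqref{eq-shapes} that the shapes of width $w$ contribute at most $D(Ch)^Dn^{-c_1h/\Lambda}$ to \eqref{eq-main-sum}. We are free to enlarge $C_1$. As $\sqrt h\ge\sqrt{C_1}\,K\Lambda$, we can then ensure that $K\log(Ch)+1\le c_1h/\Lambda$. So the contribution is at most $D/n$. There are at most $D$ possible widths, and their total contribution is $o(1)$. Together with Step 2, this proves the proposition.\qed

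\subsection{Proof of Theorem~\ref{thm-main}}

Under Gap-ETH, \eqref{eq-hard} holds with a constant $\Lambda$. Part (a) follows from Propositions~\ref{prop-kernels} and~\ref{prop-sum} with $\mu=\QQ$ and $k=\varphi$. Part (b) for $u=a=1$ follows with $\mu=\PP$ and $k=\kappa$. Relabeling the vertices changes neither the degree nor the cost, so (b) holds for all $u,a$.

Now assume only ETH. The quasi-linear PCP theorem \cite{Din07} reduces 3-SAT of size $N'$, in polynomial time, to $\mathrm{GapSAT}$ with $N'(\log N')^{O(1)}$ variables and absolute constants $\varepsilon,\Delta$. Taking disjoint copies and adding unused variables gives any larger number of variables, at the price of halving $\varepsilon$. Thus, for all large $N$, $\mathrm{GapSAT}_N$ requires more than $2^{N/(\log N)^{O(1)}}$ gates. So \eqref{eq-hard} holds with $\Lambda=(\log\log n)^{O(1)}$, and the same argument applies.\qed

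\subsection{Proof of Proposition~\ref{prop-upper}}\label{sec-upper}

Let $d=\lceil C\log(1/\rho)\rceil$ and $w=1+\lceil4d/\rho^2\rceil$, with $C$ so large that $4^d\rho^2\ge4e^2w$. Put $t=\lfloor\log\log n\rfloor$ and $v=w+t$. Start from the path $1,2,\dots,v$, and join each $i>w$ to exactly $d$ of the vertices $i-w,\dots,i-2$. This gives at least $(4/\rho^2)^{dt}$ graphs, each with $m=v-1+dt$ edges. They are connected, and adjacent labels differ by at most $w$. So each isomorphism class occurs at most $v(2w)^v$ times. Let $\mathcal H$ be the set of these classes.

As in color coding \cite{AYZ}, divide $[n]$ into $v$ nearly equal color classes. Call a copy of $H$ \emph{colorful} if it uses every color. The proportion of colorful copies is at least $v!\,(1/v-1/n)^v\ge e^{-v}$. Let $n_H$ be their number, and put
\[
f_H(A)=\sum_{E\cong H\text{ colorful}}\ \prod_{e\in E}A_e,\qquad
f_n=\sum_{H\in\mathcal H}\frac{f_H(A)f_H(B)}{n_H}.
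\]
Under $\QQ$, the summands of $f_n$ are centered and orthonormal. Under $\PP$, each has mean $\rho^mn_H/\cop(H)\ge\rho^me^{-v}$. Consequently, for some $c_\rho>0$,
\[
\frac{(\E_\PP f_n-\E_\QQ f_n)^2}{\sigma_\QQ(f_n)^2}\ge|\mathcal H|\,\rho^{2m}e^{-2v}\ge\frac{c_\rho}{v}\Big(\frac{4^d\rho^2}{2e^2w}\Big)^t\ge\frac{c_\rho2^t}{v}\longrightarrow\infty .
\]
To compute $f_H$, embed the vertices in order, remembering the last $w$ images and the set of colors used. Then divide by $|\mathrm{Aut}(H)|$. This takes $2^vn^{w+O(1)}$ arithmetic operations, and polylogarithmically many digits give the required accuracy. Since $|\mathcal H|\le w^{dt}=n^{o(1)}$, the cost of $f_n$ is $n^{w+O(1)}$. Its degree is $2m=O_\rho(\log\log n)$.\qed

\end{document}
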